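\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cpx}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fF}{\mathbf{F}}
\newcommand{\nN}{\mathbf{n}}

\title{Symmetry of Genus-one Helicoids via Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Bernstein and Breiner that an embedded genus-one helicoid is invariant under rotation by $180^\circ$ about a normal line. Liouville's theorem takes the place of the L\'opez--Ros deformation. The proof applies equally to immersed surfaces with helicoid-like Weierstrass data, and so gives the genus-one case of a conjecture of Bobenko. We also recover the extension to embedded hyperelliptic helicoids of any genus, using linking numbers.
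\end{abstract}

\maketitle

Bobenko \cite{Bobenko} conjectured that an immersed helicoid with handles is always symmetric about one of its normal lines. Bernstein and Breiner \cite{BB} proved this for embedded surfaces of genus one. In this note we derive their theorem, together with its immersed counterpart, from elementary function theory:

\begin{thm}\label{MainThm}
Let $\Sigma$ be an embedded genus-one helicoid or, more generally, an immersed minimal surface of genus one with helicoid-like data. Then $\Sigma$ has a normal line $\ell$ such that the rotation by $180^\circ$ about $\ell$ maps $\Sigma$ to itself and preserves its orientation.
\end{thm}

An \emph{embedded genus-$k$ helicoid} is a complete, embedded minimal surface in $\Real^3$ of genus $k$ whose only end is asymptotic to a helicoid. Examples of genus one were constructed in \cite{WHW} and \cite{HW}. An immersed minimal surface of genus $k$, with Gauss map $g$ and height differential $dh$, has \emph{helicoid-like data} if, after a rotation of $\Real^3$:
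\begin{itemize}
\item[(H)] it is conformally $M=\overline M\setminus\set{\infty}$, where $\overline M$ is a compact Riemann surface of genus $k$, and each of $dh$ and $dg/g$ has a double pole with zero residue at $\infty$.
\end{itemize}
This is the class for which Bobenko's conjecture is formulated in \cite{BB}. By \cite[Theorem 1.1 and Corollary 1.2]{BB2}, every non-flat, complete, embedded minimal surface in $\Real^3$ with finite genus and one end satisfies (H); see also \cite{MP}. That structure theorem is the starting point of \cite{BB} as well. We use it to place embedded helicoids in the class (H), and the rest of the proof of Theorem \ref{MainThm} needs only classical facts.

The first half of the argument follows \cite{BB}. The involution $I$ of the punctured torus satisfies $I^*dh=-dh$ and $g\circ I=C/g$ for a constant $C$. If $|C|=1$, then $I$ is the desired rotation. Otherwise $g\,dh$ and $g^{-1}dh$ are exact, that is, the flux is vertical. Bernstein and Breiner exclude this by the method of \cite{LopezRos,PerezRos}. They deform the surface, control the ends of the deformed surfaces using \cite{HPR}, and apply the maximum principle at the first self-intersection.

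We observe instead that $g\,dh$ and $g^{-1}dh$ would have primitives that behave like $g$ and $g^{-1}$ at the puncture. The product of these primitives is bounded, hence constant, and this forces the genus to be zero. Cancelling essential singularities in this way is a standard device in the theory of Baker--Akhiezer functions, which Bobenko applied to these surfaces. We are not aware of an earlier use of it to exclude vertical flux.

In \cite{BB} the symmetry is also proved for embedded hyperelliptic helicoids of higher genus, with the help of a constrained Plateau problem. Appendix \ref{App} replaces that step by a computation of linking numbers. We do not consider the periodic surfaces discussed in \cite[Section 3]{BB}.

\section{The Weierstrass Data and the Involution}

\subsection{The Weierstrass Representation and the Periods}
Let $\Sigma$ satisfy (H). It is parameterized by the conformal immersion
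\begin{equation}\label{Rep}
\fF=(x_1,x_2,x_3)=\re\int\Big(\frac12(g^{-1}-g),\ \frac i2(g^{-1}+g),\ 1\Big)\,dh,
\end{equation}
with unit normal
\[
\nN=\frac{(2\re g,\ 2\operatorname{Im} g,\ |g|^2-1)}{|g|^2+1}.
\]
The forms $g\,dh$ and $g^{-1}dh$ are holomorphic on $M$ and have no common zero. Thus the zeros of $dh$ are exactly the zeros and poles of $g$ in $M$, with the same orders. The only pole of $dh$ is double, so $dh$ has $2k$ zeros, counted with multiplicity.

As $x_1$ and $x_2$ are single valued, every closed curve $\gamma$ in $M$ satisfies
\begin{equation}\label{Period}
P(\gamma):=\int_\gamma g\,dh=\overline{\int_\gamma g^{-1}dh}.
\end{equation}
The surface has \emph{vertical flux} if $P(\gamma)=0$ for all $\gamma$. Finally, rotating $\Sigma$ about the $x_3$-axis through an angle $\theta$ replaces $g$ by $e^{i\theta}g$ and leaves $dh$ unchanged.

\subsection{The Involution of the Torus}
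Suppose $k=1$. Write $\overline M=\Cpx/\Lambda$, with coordinate $u$ and with the puncture at $u=0$. The map $I(u)=-u$ is a holomorphic involution of $M$ that fixes the three half-periods.

\begin{lem}\label{InvLem}
We have $I^*dh=-dh$ and $g\circ I=C/g$ for some $C\in\Cpx\setminus\set{0}$.
\end{lem}
\begin{proof}
By (H), $dh=(\alpha\wp(u)+\beta)\,du$, where $\wp$ is the Weierstrass function and $\alpha\neq0$. Since $\wp$ is even, $I^*dh=-dh$.

The residue theorem for $dg/g$ shows that $g$ has as many zeros as poles in $M$. As $dh$ has two zeros, $g$ has one simple zero $p$ and one simple pole $q$. These are distinct points with $\wp(p)=\wp(q)$, so $q=-p$. Hence $g\cdot(g\circ I)$ is holomorphic on $M$. Near the puncture, (H) gives $g=\exp(\kappa/u+\psi(u))$ with $\kappa$ constant and $\psi$ holomorphic at $0$. Therefore
\begin{equation}\label{Cancel}
g(u)g(-u)=\exp\big(\psi(u)+\psi(-u)\big).
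\end{equation}
So $g\cdot(g\circ I)$ is holomorphic on $\overline M$ and non-zero at the puncture, and is thus a non-zero constant.
\end{proof}

\section{The Flux and the Symmetry}\label{SymSec}
The next two results hold for any surface satisfying (H), whatever its genus.

\begin{lem}\label{PrimLem}
If $g\,dh$ is exact on $M$, then it has a primitive $G$ such that $G/g$ extends holomorphically to $\infty$ with a non-zero value there.
\end{lem}
\begin{proof}
By (H), near $\infty$ we may write $g=e^z$, where $z$ has a simple pole at $\infty$. We use $z$ to identify a punctured neighborhood of $\infty$ with $\set{|z|>R}$. Both $dh$ and $dz$ have double poles, so $dh=f(z)\,dz$, where $f$ is holomorphic at $\infty$ and $f(\infty)\neq0$.

Let $G_0$ be any primitive of $g\,dh$. Then $\phi=e^{-z}G_0$ satisfies $\phi'+\phi=f$ on $\set{|z|>R}$. Split its Laurent series as $\phi=\phi_++\phi_-$, where $\phi_+$ collects the powers $z^n$ with $n\geq0$. Differentiation respects this splitting, so $\phi_+'+\phi_+=f(\infty)$. Hence $\phi_+=f(\infty)+ce^{-z}$ for a constant $c$. The primitive $G=G_0-c$ then satisfies $G/g=f(\infty)+\phi_-$, and $\phi_-$ vanishes at $\infty$.
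\end{proof}

\begin{prop}\label{FluxProp}
If $k\geq1$, then $P(\gamma)\neq0$ for some closed curve $\gamma$.
\end{prop}
\begin{proof}
Otherwise, by \eqref{Period}, both $g\,dh$ and $g^{-1}dh$ are exact. Apply Lemma \ref{PrimLem} to $(g,dh)$ and to $(g^{-1},dh)$, which also satisfies (H). We obtain holomorphic functions $G$ and $H$ on $M$ with $dG=g\,dh$ and $dH=g^{-1}dh$, such that $GH=(G/g)(gH)$ has a finite, non-zero limit at $\infty$. By Liouville's theorem on $\overline M$, the product $GH$ is a non-zero constant. In particular, neither $G$ nor $H$ vanishes. Moreover,
\[
0=d(GH)=(gH+g^{-1}G)\,dh,\qquad\text{so}\qquad g^2=-G/H.
\]
Thus $g$ has no zeros or poles in $M$. Then $dh$ has no zeros, and $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Lemma \ref{InvLem} gives $I^*(g\,dh)=-Cg^{-1}dh$. By \eqref{Period}, it follows that $P(I\gamma)=-C\,\overline{P(\gamma)}$ for every closed curve $\gamma$. Applying this twice, we get $P(\gamma)=|C|^2P(\gamma)$. Hence $|C|=1$ by Proposition \ref{FluxProp}.

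After a rotation about the $x_3$-axis we may therefore assume $C=1$. After a translation we may assume $\fF(p_0)=0$, where $p_0\in M$ is a fixed point of $I$. Substituting $g\circ I=g^{-1}$ and $I^*dh=-dh$ into \eqref{Rep} yields
\[
\fF\circ I=(x_1,-x_2,-x_3).
\]
So the rotation by $180^\circ$ about the $x_1$-axis acts on $\Sigma$ as $I$, which is holomorphic and hence preserves orientation. Since $g(p_0)^2=1$, we have $\nN(p_0)=(\pm1,0,0)$, and the $x_1$-axis is the normal line at $p_0$.
\end{proof}

\appendix
\section{Hyperelliptic Helicoids}\label{App}
Following \cite{BB}, we call a genus-$k$ helicoid \emph{hyperelliptic} if $\overline M$ has a holomorphic involution $I$ with exactly $2k+2$ fixed points, $\infty$ being among them. Such an involution acts as $-1$ on $H_1(M,\mathbb Z)\cong H_1(\overline M,\mathbb Z)$; see \cite{FarkasKra}.

\begin{thm}\label{HypThm}
The conclusion of Theorem \ref{MainThm} holds for every embedded hyperelliptic genus-$k$ helicoid $\Sigma$ with $k\geq1$.
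\end{thm}

We identify $M$ with $\Sigma$ and choose a coordinate $u$ centered at $\infty$ with $u\circ I=-u$. In this coordinate the principal parts of $dh$ and $I^*dh$ cancel, so $dh+I^*dh$ is holomorphic on $\overline M$. Its periods vanish because $I_*=-1$. Hence $I^*dh=-dh$, and after a vertical translation $x_3\circ I=-x_3$. In particular, $I$ permutes the zeros of $dh$ and preserves their orders.

We need the classical Seifert form of an embedded oriented surface \cite[Chapter 6]{Lickorish}. For closed curves $a,b$ in $\Sigma$ and small $\epsilon>0$, let
\[
L^{\pm}(a,b)=\lk(a\pm\epsilon\nN,\ b)
\]
be the linking number of $b$ with a normal push-off of $a$. Both $L^+$ and $L^-$ are bilinear forms on $H_1(\Sigma,\mathbb Z)$, and $L^+(a,b)-L^-(a,b)$ is, up to sign, the intersection number $a\cdot b$.

\begin{lem}\label{LinkLem}
If $dh$ vanishes at $p$, then $\nN(I(p))=-\nN(p)$.
\end{lem}
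\begin{proof}
Let $t=x_3(p)$. We first check that the subsets $\set{x_3>t}$ and $\set{x_3<t}$ of $M$ are connected. By (H), $dh$ has a primitive $h$ near $\infty$, with $\re h=x_3$, which identifies a punctured neighborhood $E$ of $\infty$ with $\set{|h|>R}$. Each of the two sets meets $E$ in a half-plane minus a disk, which is connected. As $M\setminus E$ is compact, the maximum principle shows that every component of either set meets $E$. This proves connectedness.

In a suitable coordinate $w$ centered at $p$ we have $x_3=t+\re w^m$ with $m\geq2$. For $j=0,1,2,3$, let $r_j$ be a short segment leaving $p$ in the direction $\arg w=j\pi/m$. Join the outer ends of $r_0$ and $r_2$ within $\set{x_3>t}$ to form a closed curve $a$. Join those of $r_1$ and $r_3$ within $\set{x_3<t}$ to form a closed curve $b$. Except at $p$, the curve $a$ lies strictly above height $t$ and $b$ lies strictly below it. The curves cross at $p$, so $a\cdot b=\pm1$.

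The normals at $p$ and $I(p)$ are vertical. Suppose they are equal, say to $(0,0,\sigma)$ with $\sigma=\pm1$. For small $\epsilon$, the curve $a+\sigma\epsilon\nN$ lies strictly above height $t$. A horizontal plane then separates it from $b$, so $L^{\sigma}(a,b)=0$. In the same way, $I(a)-\sigma\epsilon\nN$ lies strictly below height $-t$, while $x_3\geq-t$ on $I(b)$. Since $I_*=-1$, this gives
\[
L^{-\sigma}(a,b)=L^{-\sigma}(I(a),I(b))=0.
\]
Thus $L^+(a,b)=L^-(a,b)=0$, which contradicts $a\cdot b=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HypThm}]
By Lemma \ref{LinkLem}, $I$ exchanges the zeros and poles of $g$. Their orders match, since they are the orders of the corresponding zeros of $dh$. So $g\cdot(g\circ I)$ is holomorphic on $M$, and by \eqref{Cancel} it is a non-zero constant. Both conclusions of Lemma \ref{InvLem} therefore hold, and $I$ has a fixed point in $M$. The proof in Section \ref{SymSec} now applies without change.
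\end{proof}

\end{document}
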